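\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof that almost all Gallai colorings use two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{Gallai coloring} is an edge coloring in which every triangle receives at most two colors. Balogh and Li, and independently Bastos, Benevides and Han, proved that $K_n$ has $\left(\binom r2+o(1)\right)2^{\binom n2}$ Gallai $r$-colorings. We give a short, self-contained proof, in which shrinking a single $2$-colored module to a vertex leads to a linear recurrence. For fixed $r$, the proof replaces the term $o(1)$ by $O(n^22^{-n})$, which is best possible. The same recurrence shows that almost all Gallai $r$-colorings use only two colors whenever $r=o(2^{n/2}/n^3)$.
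\end{abstract}

\section{Introduction}
A triangle in an edge-colored graph is \textit{rainbow} if its edges have three different colors, and a coloring without such triangles is called a \textit{Gallai coloring}. The structure theory of these colorings goes back to Gallai~\cite{G} and was developed by Gy\'arf\'as and Simonyi~\cite{GS}. In this paper, we show that a small piece of that theory, which we prove in full, is enough to count them.

\subsection{Gallai colorings of complete graphs}
For $r\geq3$, let $g_r(n)$ be the number of \textit{Gallai $r$-colorings} of $K_n$, that is, Gallai colorings with colors from $\{1,\ldots,r\}$. Let $h_r(n)$ count those that are \textit{$2$-colorings}, meaning that at most two colors appear. Two colors can never form a rainbow triangle, so for $n\geq 2$,
\begin{equation}\label{eq:two}
h_r(n)=\binom r2\left(2^{\binom n2}-2\right)+r\leq\binom r2 2^{\binom n2}.
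\end{equation}
To bring in a third color, pick an edge $uv$ and color it green, color $K_n-v$ with red and blue so that both appear, and give each remaining edge $xv$ the color of $xu$. These Gallai colorings, which were counted in~\cite{BL}, show that
\begin{equation}\label{eq:lower}
g_r(n)\geq h_r(n)+\binom n2\left(2^{\binom{n-1}2}-2\right)
=\left(\binom r2+(1-o(1))\,n^22^{-n}\right)2^{\binom n2}
\end{equation}
for fixed $r$.

Upper bounds for $r=3$ were obtained by Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}, by Benevides, Hoppen and Sampaio~\cite{BHS}, and by Bastos, Benevides, Mota and Sau~\cite{BBMS}, who reached $7(n+1)2^{\binom n2}$. Balogh and Li then determined the asymptotics for every fixed $r$.

\begin{thm}[{\cite[Theorem 1.1]{BL}}]\label{thm:BL}
Fix an integer $r\geq3$. If $n$ is sufficiently large, then
\[
g_r(n)\leq\left(\binom r2+2^{-\frac{n}{4\log^2n}}\right)2^{\binom n2}.
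\]
\end{thm}

Their proof combines the hypergraph container theorem, a stability theorem for the containers, and a case analysis of the colorings that are close to $2$-colorings. An independent and elementary proof of the asymptotic formula is due to Bastos, Benevides and Han~\cite{BBH}. Relying on two structural theorems from~\cite{GS}, they prove three bounds on the number of ways to extend a coloring to a new vertex, and then estimate four classes of colorings separately.

We use one recurrence, which treats all colorings alike. It gives the following bound.

\begin{thm}\label{thm:main}
For every integer $r\geq3$, there is a constant $C=C(r)$ such that for all $n\geq13$,
\[
g_r(n)\leq\left(\binom r2+Cn^22^{-n}\right)2^{\binom n2}.
\]
\end{thm}

Since $Cn^22^{-n}\leq2^{-n/(4\log^2n)}$ for large $n$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:BL}. By~\eqref{eq:lower}, its error term is optimal up to the value of $C$. Comparing with~\eqref{eq:two}, we recover the typical structure.

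\begin{cor}[\cite{BL,BBH}]
For fixed $r\geq3$, the proportion of $2$-colorings among the Gallai $r$-colorings of $K_n$ tends to $1$ as $n\to\infty$.
\end{cor}

\subsection{Gallai colorings with many colors}
The result of Bastos, Benevides and Han allows $r$ to grow with $n$.

\begin{thm}[\cite{BBH}]\label{thm:BBH}
If $3\leq r\leq2^{n/4300}$, then $g_r(n)=\left(\binom r2+o(1)\right)2^{\binom n2}$ as $n\to\infty$.
\end{thm}

They also point out that $2$-colorings are no longer typical when $r\geq2^{n/2}$. Iterating our recurrence closes this gap up to a polynomial factor.

\begin{thm}\label{thm:many}
Let $n\geq2$ and $r\geq3$ be integers such that $q:=6rn^32^{-n/2}<1$. Then
\[
g_r(n)\leq\frac1{1-q}\binom r22^{\binom n2}.
\]
\end{thm}

Together with~\eqref{eq:two}, this shows that almost all Gallai $r$-colorings of $K_n$ are $2$-colorings whenever $r=o(2^{n/2}/n^3)$. It also implies Theorem~\ref{thm:BBH}, as $\binom r2q\to0$ in the range of that theorem.

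\subsection{Overview of the paper}
In Section~2, we show that every Gallai coloring has a $2$-colored set of at least two vertices that look identical from the outside. In Section~3, we shrink this set to one vertex, obtain the recurrence, and prove Theorem~\ref{thm:main}. Section~4 contains the proof of Theorem~\ref{thm:many} and is not needed for Theorem~\ref{thm:main}. We do not treat the separate problem, also studied in~\cite{BL}, of which $n$-vertex graph has the most Gallai colorings.

The lemmas of Section~2 are not new. They are a form of Gallai's decomposition theorem~\cite{G}, and their proofs follow the standard argument, see Gy\'arf\'as and Simonyi~\cite{GS}. The use of modules in asymptotic enumeration is also classical, see for example M\"ohring~\cite{M} on comparability graphs, and the sum $\varepsilon_n$ in Section~3 is the familiar expected number of nontrivial modules of a random graph. Our contribution is to count Gallai colorings by a \textit{smallest} module. The colorings inside it are counted by~\eqref{eq:two}, so the recurrence is linear and needs no preliminary bound on $g_r(n)$.

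Throughout, $K_n$ has vertex set $[n]=\{1,\ldots,n\}$, logarithms are to base $2$, and $g_r(1)=1$.

\section{Preliminaries}
\subsection{Definitions}
Consider an edge coloring of the complete graph on a finite set $V$.

\begin{defi}[Module]
A set $M\subseteq V$ is a \textit{module} if, for each $x\in V\setminus M$, all edges from $x$ to $M$ have the same color. This color may depend on $x$. In particular, $V$ is a module.
\end{defi}

\begin{defi}[Component of a color]
The \textit{components} of a color are the vertex sets of the connected components of the graph on $V$ formed by the edges of that color. A component may be a single vertex. The color is \textit{connected on $V$} if $V$ is its only component.
\end{defi}

\subsection{Finding a $2$-colored module}

\begin{lemma}\label{lem:component}
In a Gallai coloring of a complete graph, every component of every color is a module.
\end{lemma}

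\begin{proof}
Let $S$ be a component of the color red, say, and let $x\notin S$. If $uv$ is a red edge in $S$, then neither $xu$ nor $xv$ is red. As $xuv$ is not rainbow, these two edges have the same color. Any two vertices of $S$ are joined by a red path, so all edges from $x$ to $S$ have the same color.
\end{proof}

\begin{lemma}\label{lem:connected}
In a Gallai coloring of the complete graph on $V$, where $|V|\geq2$, at most two colors are connected on $V$.
\end{lemma}

\begin{proof}
Take a counterexample with $|V|$ minimum, and let red, blue and green be connected on $V$. Every vertex meets all three colors, so $|V|\geq4$. Fix $x\in V$. By minimality, one of the three colors, say red, is not connected on $V\setminus\{x\}$. Let $S_1,\ldots,S_k$, where $k\geq2$, be its components there. By Lemma~\ref{lem:component}, each $S_i$ is a module of the coloring on $V\setminus\{x\}$. Hence any two of these sets are joined in a single color, which is not red. Since red is connected on $V$, each $S_i$ contains a vertex $w_i$ such that $xw_i$ is red.

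Take a blue edge $xy$, and let $y\in S_b$. For $i\neq b$, the edge $yw_i$ is not red and the triangle $xyw_i$ is not rainbow, so $yw_i$ is blue. Thus $S_b$ is joined in blue to every other $S_i$. In the same way, some $S_c$ is joined in green to every other $S_i$. If $b\neq c$, then the edges between $S_b$ and $S_c$ are both blue and green. If $b=c$, then so are the edges between $S_b$ and any other $S_i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:module}
For $n\geq2$, every Gallai coloring of $K_n$ has a module $M$ with $|M|\geq2$ inside which at most two colors appear.
\end{lemma}

\begin{proof}
Let $M$ be a smallest module with at least two vertices; possibly $M=[n]$. Take any color that appears inside $M$. In the coloring restricted to $M$, this color has a component $S$ with $|S|\geq2$. Each vertex of $M\setminus S$ is joined to $S$ in a single color by Lemma~\ref{lem:component}, and so is each vertex outside $M$, because $M$ is a module. Hence $S$ is a module of the whole coloring, and $S=M$ by minimality. Every color appearing inside $M$ is therefore connected on $M$, and Lemma~\ref{lem:connected} applies.
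\end{proof}

\section{Counting Gallai colorings of complete graphs}
\subsection{A linear recurrence}

\begin{lemma}\label{lem:recurrence}
For all $n\geq2$ and $r\geq3$,
\[
g_r(n)\leq\sum_{m=2}^n\binom nm\,h_r(m)\,g_r(n-m+1).
\]
\end{lemma}

\begin{proof}
Given a Gallai $r$-coloring of $K_n$, take $M$ as in Lemma~\ref{lem:module}, and let $v$ be its least vertex. Every edge $xu$ with $x\notin M$ and $u\in M$ has the color of $xv$. So the coloring is determined by the set $M$, the $2$-coloring on $M$, and the Gallai $r$-coloring on $([n]\setminus M)\cup\{v\}$. When $|M|=m$, there are at most $\binom nm$, $h_r(m)$ and $g_r(n-m+1)$ choices for these, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $R=\binom r2$ and $a_n=g_r(n)/2^{\binom n2}$, so that $a_1=1$. Divide the inequality of Lemma~\ref{lem:recurrence} by $2^{\binom n2}$, and use~\eqref{eq:two} together with the identity
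\[
\binom m2+\binom{n-m+1}2=\binom n2-(m-1)(n-m).
\]
The term $m=n$ contributes at most $R$, and we obtain
\begin{equation}\label{eq:rec}
a_n\leq R+R\,\varepsilon_n\max_{k<n}a_k,
\qquad\text{where}\qquad
\varepsilon_n=\sum_{m=2}^{n-1}\binom nm2^{-(m-1)(n-m)}.
\end{equation}

To bound $\varepsilon_n$, put $j=\min\{m-1,\,n-m\}$. Then $1\leq j\leq(n-1)/2$, and each $j$ arises from at most two values of $m$. Moreover, $\binom nm\leq n^{j+1}$ and
\[
(m-1)(n-m)=n-2+(j-1)(n-2-j)\geq n-2+(j-1)\frac{n-3}2.
\]
For $n\geq13$ we have $n2^{-(n-3)/2}\leq1/2$, and hence
\begin{equation}\label{eq:eps}
\varepsilon_n\leq2n^22^{-(n-2)}\sum_{j\geq1}\left(n2^{-(n-3)/2}\right)^{j-1}\leq16n^22^{-n}.
\end{equation}

In particular, there is an $n_1$ such that $R\varepsilon_n\leq1/2$ for all $n>n_1$. Let $A=\max\{2R,a_1,\ldots,a_{n_1}\}$, which depends only on $r$. Then $a_n\leq A$ for all $n$ by induction, since for $n>n_1$ inequality~\eqref{eq:rec} gives $a_n\leq R+A/2\leq A$. Substituting this bound and~\eqref{eq:eps} into~\eqref{eq:rec}, we conclude that
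\[
a_n\leq R+16RA\,n^22^{-n}
\]
for all $n\geq13$. This proves the theorem with $C=16RA$. \qed

\section{Counting Gallai colorings with many colors}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Apply Lemma~\ref{lem:recurrence} repeatedly until only $g_r(1)=1$ remains, and replace the upper entry of each binomial coefficient by $n$. This gives
\begin{equation}\label{eq:iterate}
g_r(n)\leq\sum_{(m_1,\ldots,m_s)}\ \prod_{i=1}^s\binom n{m_i}h_r(m_i),
\end{equation}
where the sum is over all sequences, of any length, of integers $m_i\geq2$ with $\sum_i(m_i-1)=n-1$.

Fix $0\leq d\leq n-2$, and consider the sequences whose largest entry is $n-d$. In each of them, mark the first such entry. The numbers $m_i-1$ of the unmarked entries form a composition of $d$, which is empty if $d=0$. There are at most $2^d$ compositions, and at most $d+1\leq2^d$ positions for the marked entry. Hence there are at most $4^d$ such sequences.

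By~\eqref{eq:two}, the marked entry contributes a factor of at most $n^d\binom r22^{\binom{n-d}2}$ to the product in~\eqref{eq:iterate}. An unmarked entry $m$ contributes at most $(rn^2)^{m-1}2^{\binom m2}$, because $\binom nm\leq n^{2(m-1)}$, $h_r(2)=r$, and $\binom r2\leq r^{m-1}$ for $m\geq3$. The exponents of $2$ in these bounds add up to
\[
\sum_{i=1}^s\binom{m_i}2\leq\frac{n-d}2\sum_{i=1}^s(m_i-1)=\binom n2-\frac{d(n-1)}2.
\]
Since $4\sqrt2<6$, the total contribution of these sequences to~\eqref{eq:iterate} is at most
\[
4^d\cdot n^d\binom r2\cdot(rn^2)^d\cdot2^{\binom n2-d(n-1)/2}\leq q^d\binom r22^{\binom n2}.
\]
Summing over $d$ completes the proof.
\end{proof}

\end{document}
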